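\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

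\title{Doubly transitive complete sets of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mutually unbiased bases, doubly transitive group, product of characters}
\subjclass{20C25, 20B20, 51A40, 81P45}

\begin{abstract}
We show that a complete set of mutually unbiased bases in odd dimension has a doubly transitive symmetry group only if the dimension is a prime power and the set is the standard one. In even dimension we reduce the problem to a short list of groups, and we determine the triply transitive sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^d$ with $d\geq2$. By a \emph{basis} we mean a set of $d$ pairwise orthogonal lines of $V$. The same letter will denote a line and a unit vector spanning it. Two bases $B,B'$ are \emph{unbiased} if $|\ip{w}{w'}|^2=1/d$ for all $w\in B$ and $w'\in B'$. A family $\B$ of $d+1$ pairwise unbiased bases, the largest possible number, is a \emph{complete set}. If $d$ is a prime power, the \emph{standard set} of \cite{ivanovic,wf} is an example. The prime power conjecture says that there are no complete sets in other dimensions. It is open, although the case $d=6$ was recently settled by computer \cite{six}.

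Let $G\leq\operatorname{PU}(d)$ be the group of symmetries of $\B$. For $g\in G$, let $\chi(g)$ be the trace of a unitary matrix representing $g$. If $gB=B$, let $f_B(g)$ be the number of lines of $B$ fixed by $g$. Then
\[
\chi\overline{\chi}(g)=1+\sum_{gB=B}\bigl(f_B(g)-1\bigr).
\]
Thus the product $\chi\overline{\chi}$ ties the representation $V$ to two permutation actions. We call $\B$ \emph{doubly} (or \emph{triply}) \emph{transitive} if $G$ acts in that way on the $d+1$ bases. Nothing is assumed about the action on the lines.

A complete set gives an orthogonal decomposition of the Lie algebra $\mathfrak{sl}_d$ \cite{bstw}. The prime power conjecture is known when the automorphism group of the decomposition is irreducible on $\mathfrak{sl}_d$ \cite{kt}. Analogues of results on affine planes are considered in \cite{ivanov}, and the stabilizer sets with a sharply transitive group on their lines are found in \cite{zhu2}. Doubly transitive systems of equiangular lines are classified in \cite{zhu1,im,dk}, and doubly transitive translation planes are treated in \cite{schulz,cz}. Our aim is the corresponding classification of complete sets. In odd dimension we obtain it in full.

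\begin{thma}
Let $d$ be odd. A complete set in $\C^d$ is doubly transitive if and only if $d$ is a prime power and the set is unitarily equivalent to the standard set.
\end{thma}

In even dimension a second family appears. Stabilizer sets are defined in Subsection 2.1.

\begin{thmb}
Let $d$ be even, and let $\B$ be a doubly transitive complete set in $\C^d$ with symmetry group $G$. Then one of the following holds.

(i) $d$ is a power of $2$ and $\B$ is the standard set.

(ii) $d=q^2$ with $q=2^{2m+1}\geq8$, and $\B$ is a stabilizer set whose plane is a L\"uneburg plane.

(iii) $G$ is faithful on $\B$. Its socle is $\Sz(q)$ with $d=q^2$, or $\PSU_3(q)$ with $d=q^3$, where $q$ is a power of $2$.

(iv) $G$ is faithful on $\B$ and is an affine group of prime power degree $d+1$. Either $G\leq\operatorname{A\Gamma L}_1(d+1)$, or $d+1$ is one of $3^2$, $5^2$, $7^2$, $11^2$, $19^2$, $23^2$, $29^2$, $59^2$, $3^4$, $3^6$.
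\end{thmb}

Cases (i) and (ii) occur (see Subsection 4.3). We know no example of (iii) or (iv), but we have not been able to exclude them, so the classification in even dimension is not complete. Theorem B does prove the prime power conjecture for doubly transitive sets with a nonsolvable group, apart from finitely many dimensions. It also gives a characterization with no exceptions.

\begin{corc}
A complete set in $\C^d$ is triply transitive if and only if $d$ is a power of $2$ and the set is the standard one.
\end{corc}

The proofs use the classification of finite doubly transitive groups.

\section{Symmetries}

We first collect the known results that we need. We then study fixed lines and the kernel of the action on $\B$. That part follows the classical theory of perspectivities of finite planes, in particular a counting argument of Gleason \cite{gleason}.

\subsection{Preliminaries}

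Let $T$ be an elementary abelian group of order $d^2$ with an irreducible projective unitary representation on $V$. Commutators of the representing matrices define a nondegenerate alternating form on $T$. This form determines the representation up to equivalence, so every isometry of $T$ is induced by a unitary matrix.

A \emph{symplectic spread} is a family of $d+1$ maximal isotropic subgroups of $T$ that meet pairwise trivially. Their eigenbases form a complete set \cite{ccks,kantor}, called a \emph{stabilizer set}. Their cosets are the lines of a translation plane. The standard set comes from $T=\F_d^2$, the form $\Tr\circ\det$, and the one-dimensional $\F_d$-subspaces. For $d\leq5$ every complete set is standard \cite{bwb}.

\begin{lemma}\label{planes}
A finite translation plane whose collineation group is doubly transitive on the parallel classes is Desarguesian or a L\"uneburg plane.
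\end{lemma}

\begin{proof}
This goes back to \cite{schulz,cz}, and it can be read from \cite{liebeck2} as follows. The plane is flag-transitive. Apart from the planes in the statement, it is therefore the Hering plane of order $27$, the nearfield plane of order $9$, or a plane of order $p^k$ whose group lies in $\operatorname{A\Gamma L}_1(p^{2k})$. The first two are not doubly transitive. In the last case $p^k$ divides $2k$, so the order is $2$ or $4$ and the plane is Desarguesian.
\end{proof}

\begin{lemma}\label{known}
(i) The socle of a doubly transitive group of degree $n$ is elementary abelian of order $n$, or is one of the following:
\begin{itemize}
\item $A_n$;
\item $\PSL_m(q)$, with $n=(q^m-1)/(q-1)$;
\item $\Sp_{2m}(2)$, with $m\geq3$ and $n=2^{m-1}(2^m\pm1)$;
\item $\PSU_3(q)$ or ${}^2G_2(q)'$, with $n=q^3+1$;
\item $\Sz(q)$, with $n=q^2+1$;
\item $\PSL_2(11)$, $M_{11}$, $A_7$, $M_{23}$, with $n=11,11,15,23$ respectively;
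\item a sporadic group, with $n\in\{12,22,24,176,276\}$.
\end{itemize}

(ii) Suppose that the socle is abelian and $n$ is odd and not one of the ten numbers in Theorem B (iv). Then a point stabilizer lies in $\operatorname{\Gamma L}_1(n)$, or contains $\SL_a(r)$ or $\Sp_a(r)$ with $r^a=n$ and $a\geq2$.

(iii) A nonabelian simple group with dihedral Sylow $2$-subgroups is $A_7$ or $\PSL_2(r)$ with $r$ odd.

(iv) If $q>1$ and $m\geq3$, then $q+q^2+\dots+q^{m-1}$ is not a square.
\end{lemma}

\begin{proof}
See \cite[Chapter 7]{cameron} for (i), Hering's theorem in \cite[Appendix 1]{liebeck1} for (ii), and \cite{gw} for (iii). If the number in (iv) is a square, then so are its coprime factors $q$ and $(q^{m-1}-1)/(q-1)$. This is impossible for $m=3$. For $m\geq4$, the second factor is a square only when $q=3$ or $7$, by \cite{ljunggren}.
\end{proof}

We also use the character table of $\SL_2(q)$, and Schur multipliers and the characters of the covers of $A_6$ from \cite{atlas}.

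\subsection{Fixed lines}

From now on $\B$ is a complete set and $G$ is its symmetry group. Let $P_w$ be the projection onto a line $w$. Inner products are linear in the second variable. Part (iii) of the next lemma is the design property of \cite{kr}.

\begin{lemma}\label{product}
(i) For $g\in G$ we have $|\chi(g)|^2=1+\sum_{gB=B}(f_B(g)-1)$.

(ii) A subgroup of $G$ that is transitive on the $d(d+1)$ lines is irreducible on $V$.

(iii) $\sum_wP_w\otimes P_w=I+F$, where $w$ runs over all the lines and $F$ exchanges the tensor factors.
\end{lemma}

\begin{proof}
Let $D_B$ be the space of traceless matrices that are diagonal in $B$. These spaces are pairwise orthogonal, so by dimensions
\[
\End(V)=\C I\oplus\bigoplus_{B\in\B}D_B .
\]
Taking the trace of conjugation by $g$ gives (i), and taking invariants gives (ii). The decomposition also gives $\sum_w\tr(P_wA)P_w=A+\tr(A)I$ for all $A$, which is (iii).
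\end{proof}

In particular the $P_w$ span $\End(V)$, so $G$ is faithful on the lines and is finite.

\begin{lemma}\label{fixed}
Let $1\neq g\in G$ fix exactly $s\geq2$ bases.

(i) If $\chi(g)=0$, then $s\geq3$ and exactly one of these bases contains fixed lines. It contains $s-1$ of them, and it is fixed by ${\bf C}_G(g)$.

(ii) If $\chi(g)\neq0$, then each of these bases contains exactly $t=|\chi(g)|$ fixed lines, and $t=1$ or $t=s-1$.
\end{lemma}

\begin{proof}
The trace is the sum of the eigenvalues on the fixed lines of any fixed basis. Fixed lines in different bases are not orthogonal, so they have the same eigenvalue. Hence if two bases contain fixed lines, all fixed lines have the same eigenvalue and $\chi(g)\neq0$.

In case (i), at most one basis contains fixed lines, and their number is $s-1$ by Lemma \ref{product}. That number is not $1$, since $\chi(g)=0$. In case (ii), every fixed basis contains a fixed line, hence exactly $t$ of them. Lemma \ref{product} gives $t^2=1+s(t-1)$.
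\end{proof}

\begin{lemma}\label{involution}
If $g\in G$ moves some basis, then $|\chi(g)|\leq\sqrt d$. If moreover $g$ is an involution and $d$ is not a square, then $\chi(g)=0$ and $d$ is even.
\end{lemma}

\begin{proof}
In a moved basis the diagonal entries of $g$ have absolute value $1/\sqrt d$. An involution is represented by a Hermitian unitary matrix $J$, whose diagonal entries are then $\pm1/\sqrt d$. So $\tr J$ and $\sqrt d\,\tr J$ are both integers. Finally, $\tr J\equiv d\pmod 2$.
\end{proof}

The next lemma is an application of the Welch bound \cite{welch}.

\begin{lemma}\label{welch}
Let $A\leq G$ fix $s\geq2$ bases and exactly $t\geq1$ lines in each. Assume that $A$ is semiregular on the other lines of one of these bases. Set $e=t+(d-t)/|A|$. Then
\[
1+\frac{(s-1)t}{d}\geq\frac{st}{e}.
\]
If equality holds, the Gram matrix $\Gamma$ of the $st$ fixed lines is $st/e$ times a projection of rank $e$.
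\end{lemma}

\begin{proof}
Represent each element of $A$ by the matrix that is trivial on one chosen fixed line. It is then trivial on all $st$ of them. This gives a linear representation of $A$ whose fixed space has dimension $e$. So $\Gamma$ has rank at most $e$, and $\tr\Gamma^2\geq(\tr\Gamma)^2/e$. This is the stated inequality, and equality holds only if $\Gamma$ has $e$ equal nonzero eigenvalues.
\end{proof}

\begin{lemma}\label{onepoint}
Let a finite group $A\neq1$ act on a finite set so that each nonidentity element has exactly one fixed point. Then $A$ fixes a point and is semiregular on the others.
\end{lemma}

\begin{proof}
Counting fixed points gives $\sum_O(|A|-|O|)=|A|-1$, where $O$ runs over the orbits. A nonregular orbit contributes at least $|A|/2$. So there is exactly one, and it has length $1$.
\end{proof}

\subsection{The kernel}

Let $K$ be the kernel of the action of $G$ on $\B$.

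\begin{proposition}\label{kernel}
Assume that $G$ is transitive on $\B$. Then one of the following holds.

(i) $\B$ is a stabilizer set.

(ii) $K=1$.

(iii) $d$ is odd, $|K|=2$, and the involution of $K$ fixes exactly one line in each basis.

\noindent If $\B$ is a stabilizer set, then its group $T$ is normal in $G$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{fixed} to $1\neq g\in K$. Either $g$ has trace zero, fixes all the lines of one basis and fixes no other line, or $g$ fixes exactly one line in each basis. Call $g$ a translation in the first case.

Let $T_B$ be the kernel of the action of $K$ on $B$. The groups $T_B$ are abelian and normal in $K$, and they meet pairwise trivially. So they generate an abelian group $T$, which is normal in $G$. They all have the same order $m$.

Suppose that $m>1$. A translation in $T_B$ fixes no line of another basis $B'$, so it cannot commute with an element that fixes exactly one line of $B'$. Hence every nonidentity element of $T$ is a translation, and $|T|=1+(d+1)(m-1)$. The space of $T$-invariants in $\End(V)$ has dimension $c=d^2/|T|$. Now $c<d$ and $c\equiv1\pmod{d+1}$. So $c=1$, the group $T$ is irreducible, and $m=d$.

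Let $a\in T_B$ have prime order $p$, and let $1\neq b\in T_{B'}$ with $B'\neq B$. Then $ab\in T_{B''}$ with $B''\neq B'$, and $b^p=(ab)^p\in T_{B'}\cap T_{B''}=1$. It follows that $T$ is elementary abelian. The subgroups $T_B$ form a symplectic spread with eigenbases $B$, so (i) holds. Conversely, the group of a stabilizer set consists of $d^2-1$ translations and the identity, so it is this group $T$.

Suppose that $m=1$ and $K\neq1$. By Lemma \ref{onepoint}, $K$ fixes one line in each basis and is semiregular on the others. Lemma \ref{welch} gives $2(1+(d-1)/|K|)\geq d+1$. Thus $|K|=2$, and (iii) holds.
\end{proof}

\begin{corollary}\label{stab}
A doubly transitive stabilizer set is standard, or its plane is a L\"uneburg plane. The symmetry group of the standard set induces $\operatorname{P\Sigma L}_2(d)$ on the bases. This group is doubly transitive, and it is triply transitive exactly when $d$ is even.
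\end{corollary}

\begin{proof}
The group $G$ acts on $T$ by isometries that preserve the spread, and it induces all such isometries. So Lemma \ref{planes} applies.

If the plane is Desarguesian, the spread consists of the $\F_d$-lines of $\F_d^2$. Let $b(x,y)$ be the value of the form on $(x,0)$ and $(0,y)$. Isotropy of the lines gives $b(x,my)=b(y,mx)$ for all $m$. Hence $b(x,y)=b(1,xy)=\Tr(cxy)$ for some $c\neq0$, and a change of coordinates makes $c=1$. The elements of $\operatorname{\Gamma L}_2(d)$ that preserve $\Tr\circ\det$ form $\operatorname{\Sigma L}_2(d)$.
\end{proof}

\section{Theorem A}

The results of Subsection 3.2 hold for $d$ of either parity, and they are used again in Section 4.

\subsection{Hypothesis \ref{hyp}}

\begin{hypo}\label{hyp}
Let $\B$ be a doubly transitive complete set in $\C^d$ that is not a stabilizer set. Thus $d\geq6$ and $|K|\leq2$, and $K=1$ if $d$ is even.
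\end{hypo}

\subsection{General results}

\begin{lemma}\label{alt}
Assume Hypothesis \ref{hyp}. Then $G/K$ does not contain $A_{d+1}$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $L$ be the last term of the derived series of the stabilizer of a basis $B$. Then $L$ is a perfect central extension of $A_d$, so its proper subgroups have proper images in $A_d$. It acts nontrivially on $B$, since diagonal matrices commute. Hence it acts on $B$ as $A_d$, either naturally or, for $d=6$, through an outer automorphism.

Let $g\in L$ be an element of order $3$ that maps to a $3$-cycle. Then $f_B(g)$ is $d-3$ or $0$. On the other hand, $g$ fixes $d-2$ bases, and its centralizer permutes them transitively. Lemmas \ref{fixed} and \ref{involution} give $1\leq f_B(g)\leq\sqrt d$. This is impossible for $d\geq6$.
\end{proof}

\begin{lemma}\label{orbit}
Let $A\leq G$ act on $V$ without multiplicities, with constituents of degrees $d_j$. Let $w_j$ be the corresponding components of a line $w$. If the $A$-orbit of $w$ consists of $o$ lines in distinct bases, then
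\[
\sum_j\frac{\|w_j\|^4}{d_j}=\frac1o\Bigl(1+\frac{o-1}{d}\Bigr).
\]
\end{lemma}

\begin{proof}
Both sides equal $\tr M^2$, where $M$ is the average of $P_{aw}$ over $a\in A$.
\end{proof}

\begin{proposition}\label{psl2}
Assume Hypothesis \ref{hyp}. Then the socle of $G/K$ is not $\PSL_2(q)$ in its natural action, where $q=d$.
\end{proposition}

\begin{proof}
Suppose that it is. Then $q\geq7$, and the last term $S$ of the derived series of $G$ is $\PSL_2(q)$ or $\SL_2(q)$. Index the bases $B_x$ by $x\in\F_q\cup\{\infty\}$, and set $B=B_\infty$. The stabilizer of $B$ in $S$ is $H=U\rtimes C$, where $|U|=q$ and the cyclic group $C$ also fixes $B_0$.

A nonidentity element of $C$ lies in $K$ or fixes exactly two bases. In both cases it fixes exactly one line of $B$. By Lemma \ref{onepoint}, $C$ fixes a line $v\in B$ and is semiregular on the others. Since $C$ acts irreducibly on $U$, the group $U$ either fixes $v$ or is regular on $B$.

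\begin{claim}
$U$ is regular on $B$.
\end{claim}

\begin{proof}
Suppose that $U$ fixes $v$. The other $H$-orbits on $B$ have length $q-1$ or $(q-1)/2$, which is prime to $|U|$. So $U$ is diagonal in $B$. The multiplier of $\SL_2(q)$ is trivial, except that it has order $3$ for $q=9$. As the matrices of $U$ commute, $V$ lifts to a linear representation of $\SL_2(q)$.

Each $1\neq u\in U$ fixes just one basis, so $|\chi(u)|^2=q$ by Lemma \ref{product}. Thus $[\chi_U,\chi_U]=2q-1$. The line $v$ affords the trivial character of $U$. The lines of each other $C$-orbit afford either the trivial character or, evenly, one $C$-orbit of nontrivial characters. The norm of $\chi_U$ is then $q$, $q^2$ or $(q^2+4q-1)/4$, unless $q$ is odd and
\[
\chi_U=1+2\sum_{\psi\in O}\psi
\]
for one orbit $O$ of length $(q-1)/2$. Only the last possibility has norm $2q-1$.

The irreducible representations of $\SL_2(q)$ that involve only $1$ and $O$ are the trivial one and the two halves of one Weil representation. An $S$-invariant line would be $v$ and would lie in every basis, which is absurd. So $V$ is a Weil representation.

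Realize $V$ on the functions on $\F_q$. The eigenspaces of $U$ are $v=\C\delta_0$ and the planes $\langle\delta_x,\delta_{-x}\rangle$, and $C$ is transitive on the lines $\C\delta_x$ with $x\neq0$. The center of $\SL_2(q)$ acts as the reflection $x\mapsto-x$, up to sign. It gives the involution of $K$, so it exchanges the two lines of $B$ in each plane. One of those lines is therefore spanned by
\[
(\delta_1+\delta_{-1})+\theta(\delta_1-\delta_{-1}),\qquad|\theta|=1.
\]
The unitary map that is $1$ on even functions and $\theta$ on odd functions commutes with $S$ and takes the basis $\{\delta_x\}$ to $B$. The $S$-orbit of $\{\delta_x\}$ is the standard set. This contradicts Hypothesis \ref{hyp}.
\end{proof}

Now $S$ is transitive on the lines, so $V$ is irreducible. An involution in $K\cap S$ would be central with nonzero trace, so its matrix would commute with those of $S$. Hence $S=\PSL_2(q)$. By Lemma \ref{involution}, $q$ is even or a square. Since $V$ has degree $q$, it is the Steinberg module, or else $q=9$ and $V$ is a faithful module for $3.A_6$.

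Let $W\in S$ be the involution $x\mapsto-1/x$. Then $Wv\in B_0$.

\begin{claim}\label{steinberg}
If $V$ is the Steinberg module, then $|v(\infty)|^2=1/(q+1)$ and $q=9$.
\end{claim}

\begin{proof}
Here $V$ is the space of functions on the projective line with sum zero. Let $\epsilon_x$ be the unit vector along the projection of $\delta_x$ to $V$. Thus $\ip{\epsilon_x}{f}=\sqrt{(q+1)/q}\,f(x)$. The $H$-module $V$ is induced from the line $v$ and contains the fixed vector $\epsilon_\infty$. So $C$ fixes the vector $v$. Also $\epsilon_\infty$ is unbiased to $B$, which gives the value of $|v(\infty)|^2$.

By Lemma \ref{product}, $\sum_w|\ip{\epsilon_0}{w}|^4=2$. The basis $B_0$ contributes $1/q$, and the other $q$ bases contribute equally. Hence
\[
|v(0)|^2\leq\frac{\sqrt{2q-1}}{q+1}.
\]
The involution $W$ exchanges $0$ and $\infty$ and preserves the other orbits of $C$. So $\ip{v}{Wv}=1-|v(0)-v(\infty)|^2$. Therefore
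\[
1-\frac1{\sqrt q}\leq\frac{\bigl(1+(2q)^{1/4}\bigr)^2}{q}.
\]
This fails at $q=16$, and so for all $q\geq16$. If $q=8$, then $v$ is constant on $\F_8^{\times}$, and
\[
1=|v(0)|^2+|v(\infty)|^2+\tfrac17|v(0)+v(\infty)|^2\leq\tfrac97\cdot\tfrac{\sqrt{15}+1}{9}<1,
\]
a contradiction.
\end{proof}

It remains to treat $q=9$, where $S=A_6$ and $|C|=4$. The dihedral group $D=\langle C,W\rangle$ lies in two subgroups $S_1,S_2\cong S_4$, which generate $S$. For both kinds of module, these subgroups act linearly, with $\chi=1$ on elements of order $2$ or $4$ and $\chi=0$ on elements of order $3$.

The fixed space $V^C$ has dimension $3$, and the other eigenspaces of $C$ have dimension $2$. As $C$ is semiregular on $B\setminus\{v\}$, we have $v\in V^C$. Write $V^C=V^D\oplus\C n$, where $n$ is a unit vector with $Wn=-n$. Choose the phase of $v$ so that $\nu=\ip{n}{v}\geq0$.

The restriction of $V$ to $S_i$ is a sum of distinct irreducible modules of degrees $1,2,3,3$. The first two meet $V^D$ in one line each, and one of the last two contains $n$. Let $f_i$ be a unit vector fixed by $S_i$. Since $V$ is irreducible, $f_1$ and $f_2$ are not parallel.

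\begin{claim}\label{nu}
We have $\nu^2=1/3$ and $|\ip{f_i}{v}|^2\in\{0,4/9\}$.
\end{claim}

\begin{proof}
Since $1-2\nu^2=\ip{v}{Wv}=\pm1/3$, we have $\nu^2=1/3$ or $2/3$. As $S_i\cap H=C$, the $S_i$-orbit of $v$ consists of six lines in distinct bases. With $p=|\ip{f_i}{v}|^2$, Lemma \ref{orbit} gives
\[
p^2+\tfrac12(1-\nu^2-p)^2+\tfrac13\nu^4=\tfrac7{27}.
\]
If $\nu^2=2/3$, then $p=1/3$. The component of $v$ in $V^D$ is then parallel to both $f_1$ and $f_2$, which is impossible. If $\nu^2=1/3$, the roots are $0$ and $4/9$.
\end{proof}

\begin{claim}
$V$ is not the Steinberg module.
\end{claim}

\begin{proof}
Suppose that it is. Take $n=(\delta_0-\delta_\infty)/\sqrt2$. The space $V^D$ has an orthonormal basis $m,\eta$. Here $m$ equals $\sqrt{2/5}$ at $0$ and $\infty$ and is constant elsewhere, and $\eta$ is the quadratic character divided by $\sqrt8$. The $S_i$-orbit of $\infty$ consists of $0$, $\infty$ and either the squares or the nonsquares. So we may take $f_1,f_2=(m\pm\sqrt5\,\eta)/\sqrt6$.

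Write $v=\nu n+\alpha m+\beta\eta$. By Claim \ref{nu},
\[
|\alpha|^2+|\beta|^2=\tfrac23,\qquad|\alpha\pm\sqrt5\beta|^2\in\{0,\tfrac83\}.
\]
If one of the last two numbers were $0$, the other would be $20/9$. So both are $8/3$. Hence $|\alpha|^2=1/6$, $|\beta|^2=1/2$ and $\beta^2=-3\alpha^2$. From $|v(\infty)|^2=1/10$ we get $\re\alpha=1/\sqrt{15}$. It follows that
\[
\Bigl|\sum_xv(x)^2\Bigr|^2=\bigl|\tfrac13-2\alpha^2\bigr|^2=\tfrac4{15}.
\]
Now evaluate Lemma \ref{product} (iii) on the tensor of the bilinear form $\sum_xf(x)f'(x)$. This gives $\sum_w|\sum_xw(x)^2|^2=18$. The $90$ terms are equal, so each is $1/5$, a contradiction.
\end{proof}

Finally, let $V$ be faithful for $3.A_6$. Then $V=X\otimes X'$, where $X$ and $X'$ are the two modules of degree $3$ with a given central character. Their characters agree on elements of order prime to $5$. They are irreducible on $S_1$ and on the preimage of $H$, and we identify them as modules for that preimage. Let $e_0,e_+,e_-$ be unit eigenvectors of a generator of $C$, with eigenvalues $1,i,-i$. Then $V^D$ has the orthonormal basis $b,m$, where
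\[
b=e_0\otimes e_0,\qquad m,n=(e_+\otimes e_-\pm\xi\,e_-\otimes e_+)/\sqrt2,\qquad|\xi|=1.
\]
Since $[\chi_H,\chi_H]=(81+27)/36=3$, the restriction of $V$ to $H$ has three distinct constituents of degree $3$. One is $\Lambda^2X$. Let $Q$ be the projection onto it. Its $C$-fixed space is spanned by $a=(e_+\otimes e_--e_-\otimes e_+)/\sqrt2$.

The ten conjugates of $Q$ have sum $\frac{10}3I$. The group $S_1$ has orbits of lengths $6$ and $4$ on them, with $Q$ in the first. A stabilizer in the second orbit is $S_3$, which has no fixed vector in the corresponding copy of $\Lambda^2X$. So those four conjugates kill $f_1$, and $|\ip{a}{f_1}|^2=5/9$. As $S_1$ is irreducible on $X$, the three Schmidt coefficients of $f_1$ are equal, and so $|\ip{m}{f_1}|^2=2/3$. Since $a\perp b$, we obtain
\[
|\ip{a}{m}|^2=\tfrac56,\qquad|\ip{a}{n}|^2=\tfrac16.
\]
The ratio $\ip{a}{m}/\ip{a}{n}=(1-\xi)/(1+\xi)$ is purely imaginary.

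Write $v=\nu n+\alpha m+\beta b$ and $y=|\alpha|^2-1/3$. Since $H$ is transitive on $B$, we have $|\ip{a}{v}|^2=\|Qv\|^2=1/3$. This gives $(\im\alpha)^2=\frac{15}4y^2$.

The squared Schmidt coefficients of $v$ are $|\beta|^2$ and $|\alpha\pm\nu|^2/2$. Pair Lemma \ref{product} (iii) with the operator exchanging the two copies of $X$ in $V\otimes V$. By transitivity on the lines, the sum of the fourth powers of the Schmidt coefficients is $54/90$. Thus
\[
\tfrac35=(\tfrac13-y)^2+\tfrac12(\tfrac23+y)^2+\tfrac23(\re\alpha)^2=\tfrac59+\tfrac23y-y^2 .
\]
As $y\leq1/3$, we get $y=1/3-1/\sqrt{15}$. By the parallelogram law,
\[
p:=|\ip{a}{Wv}|^2=2\bigl(\tfrac56|\alpha|^2+\tfrac1{18}\bigr)-\tfrac13=\tfrac{8-\sqrt{15}}9 .
\]
The $H$-orbit of $Wv$ consists of nine lines in distinct bases. By Lemma \ref{orbit}, the fourth powers of the norms of its three components have sum $17/27$. But this sum is at most $p^2+(1-p)^2<0.51$. This contradiction proves the proposition.
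\end{proof}

\subsection{Proof of Theorem A}

The standard set is doubly transitive by Corollary \ref{stab}. For the converse we use induction on $d$. L\"uneburg planes have even order, so by the same corollary we may assume Hypothesis \ref{hyp} and seek a contradiction.

\begin{claim}
$d$ is a square.
\end{claim}

\begin{proof}
Otherwise Lemma \ref{involution} shows that every involution of $G$ lies in $K$. Since $d+1$ is even, $G$ has exactly one involution. Its Sylow $2$-subgroups are cyclic or generalized quaternion, so those of $G/K$ are cyclic or dihedral. The degree $d+1$ is even and at least $8$. By Lemma \ref{known} (i) and (iii), the socle of $G/K$ is $\PSL_2(d)$ in its natural action. This contradicts Proposition \ref{psl2}.
\end{proof}

Now $d+1\equiv2\pmod8$. By Lemma \ref{known} (i) and (iv), Lemma \ref{alt} and Proposition \ref{psl2}, the socle of $G/K$ is $\PSU_3(q)$, with $d=q^3$ and $q$ an odd square. In particular $3\nmid q+1$ and $q\equiv1\pmod4$. The multiplier is trivial, so $G$ has a subgroup $S\cong\PSU_3(q)$ that acts in the same way on $\B$.

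The stabilizer $C$ in $S$ of two bases $B,B'$ is cyclic of order $q^2-1$. Let $A$ be its subgroup of order $q+1$. All nonidentity elements of $A$ fix the same $q+1$ bases, namely a block of the unital, and no others. The centralizer of $A$ induces $\operatorname{PGL}_2(q)$ on this block. By Lemma \ref{fixed}, each nontrivial subgroup of $A$ fixes either $1$ or $q$ lines of $B$.

\begin{claim}
$A$ fixes $q$ lines of $B$ and is semiregular on the others.
\end{claim}

\begin{proof}
Consider a chain of subgroups from $1$ to the odd part of $A$, with prime indices. At a step of index $\ell$, the number of fixed lines does not change modulo $\ell$. Since $q^3\equiv q\equiv-1\pmod\ell$, that number never becomes $1$. So the odd part of $A$, which is nontrivial, fixes exactly $q$ lines of $B$.

Suppose that the involution of $A$ fixes only one of them. Then the Sylow $2$-subgroup of $C$ is semiregular on the other $q-1$. But its order does not divide $q-1$. Hence $A$ fixes all $q$ lines, and no nonidentity element of $A$ fixes more.
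\end{proof}

Apply Lemma \ref{welch} with $s=q+1$ and $t=q$. Then $e=q^2$, and equality holds. Write the Gram matrix of the fixed lines as $\Gamma=I+q^{-3/2}M$. The matrix $M$ has zero diagonal blocks of size $q$, and its other entries have absolute value $1$. Since $q\Gamma/(q+1)$ is a projection of rank $q^2$, the matrix
\[
(q+1)I-q\Gamma=I-q^{-1/2}M
\]
is positive semidefinite of rank $q$. It is therefore the Gram matrix of a complete set in $\C^q$.

The centralizer of $A$ acts by monomial unitary matrices that commute with $\Gamma$. So it acts as symmetries of this smaller set, and it is triply transitive on the bases. By induction the smaller set is standard. Since $q$ is odd, this contradicts Corollary \ref{stab}. Theorem A is proved.\qed

\section{Theorem B}

In this section $d$ is even. Under Hypothesis \ref{hyp}, the group $G$ is then faithful on $\B$ and has odd degree.

\subsection{Projective spaces}

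\begin{proposition}\label{pslm}
Assume Hypothesis \ref{hyp} with $d$ even. Then the socle $S$ of $G$ is not $\PSL_m(q)$, with $m\geq3$, acting on a projective space.
\end{proposition}

\begin{proof}
Suppose that it is. Index the bases $B_x$ by the points $x$ of the space, and let $p$ be the characteristic. By Lemmas \ref{known} (iv) and \ref{involution}, every involution has trace zero.

\begin{claim}
$m=3$.
\end{claim}

\begin{proof}
Let $m\geq4$. By Lemma \ref{fixed} (i), it is enough to find an involution with at least two fixed points, none of them fixed by its centralizer.

If $q$ is odd, then $m$ is odd, and $\operatorname{diag}(-1,-1,1,\dots,1)$ will do. If $q$ is even, take $1+N$, where $N$ has rank $2$ and $N^2=0$. Its centralizer induces $\SL_2(q)$ on the image of $N$. It also contains every transvection whose center lies in that image and whose axis contains that image. So it fixes no point.
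\end{proof}

\begin{claim}\label{elations}
Every elation has trace zero. The commutator form is nondegenerate on the group $E$ of elations with a given axis, or with a given center. Also $q=2$ or $4$.
\end{claim}

\begin{proof}
Let $g$ be an elation with $\chi(g)\neq0$. Then $p$ is odd. In Lemma \ref{fixed} we have $s=q+1$ and $t\equiv d\equiv0\pmod p$, so $t=q$. Lemma \ref{welch} gives
\[
\frac{2q+1}{q+1}\geq\frac{p(q+1)}{p+q}.
\]
The left side is less than $2$ and the right side is at least $2$, a contradiction.

Let $E_0$ be the radical of the form on $E$. There are $|E_0|$ irreducible projective representations of $E$ with the given factor set, each of degree $|E:E_0|^{1/2}$. They occur equally often in $V$, since $\chi$ vanishes on $E\setminus\{1\}$. Thus $q|E_0|^{1/2}$ divides $d=q(q+1)$, and $E_0=1$. In particular $p$ divides the order of the multiplier of $\PSL_3(q)$. This happens only for $q=2$ and $q=4$.
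\end{proof}

By Lemma \ref{fixed} (i), an elation with center $x$ fixes exactly $q$ lines of $V$, all in $B_x$. Indeed, $x$ is the only point of the axis fixed by its centralizer.

Fix a line $L$ of the plane and a point $r\notin L$. Let $E$ be the group of elations with axis $L$, and let $E_x\leq E$ consist of those with center $x$. The stabilizer $R$ of $L$ and $r$ in $S$ is $\SL_2(q)$, and it is triply transitive on $L$. By Claim \ref{elations} we can write $V=X\otimes Y$, where $E$ acts irreducibly on $X$ and trivially on $Y$. Here $\dim X=q$ and $\dim Y=q+1$. The group $R$ acts by tensor products of operators. The eigenbases $A_x$ of the groups $E_x$ will form a complete set in $X$.

Counting fixed lines shows that $E$ has two orbits on $B_x$ for $x\in L$. Their lengths are $q$ and $q^2$. The short orbit is fixed linewise by $E_x$, so $E_x$ is isotropic, as needed. This orbit is $A_x\otimes u_x$ for a unit vector $u_x\in Y$. Thus $|\ip{u_x}{u_y}|^2=1/(q+1)$ for $x\neq y$.

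\begin{claim}\label{beta}
The space $Y$ is the permutation module $\C e\oplus Y_0$ of $R$ on $L$. We may take $u_x=\sqrt\beta\,e+\sqrt{1-\beta}\,\delta_x$, where
\[
\beta=\frac{1+q/\sqrt{q+1}}{q+1}.
\]
Here $e$ is an invariant unit vector, and the unit vectors $\delta_x\in Y_0$ are permuted by $R$ and have mutual inner products $-1/q$.
\end{claim}

\begin{proof}
By triple transitivity, the product $\ip{u_x}{u_y}\ip{u_y}{u_z}\ip{u_z}{u_x}$ is real and is the same for all distinct $x,y,z$. So we can choose phases for which all the inner products equal $\varepsilon/\sqrt{q+1}$, with one sign $\varepsilon$. Since $q>\sqrt{q+1}$ and $\|\sum u_x\|^2\geq0$, we have $\varepsilon=1$. The $u_x$ then form a basis of $Y$, and $R$ permutes them up to a common scalar. Take $e$ along $\sum u_x$.
\end{proof}

Let $\Pi_x$ be the orthogonal projection of $Y_0$ onto $Y_0\cap\delta_x^\perp$, and set $u_x'=-\sqrt{1-\beta}\,e+\sqrt\beta\,\delta_x$.

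\begin{claim}\label{phi}
We can identify $X^*$ with $Y_0$ as projective $R$-modules so that, for some $\theta$ with $|\theta|=1$, each $B_x$ contains the line of
\[
\Phi_x=\Pi_x+\theta\,u_x'\delta_x^*\in\operatorname{Hom}(X^*,Y)=V.
\]
\end{claim}

\begin{proof}
The Sylow $2$-subgroup of the stabilizer $R_x$ consists of the elations with center $x$ and axis $xr$. It fixes exactly $q$ lines of $B_x$, namely the short orbit for that axis. None of them is fixed by $E_x$, because the group of all elations with center $x$ has nondegenerate commutator form. So they lie in the long $E$-orbit. As $|R_x|=q(q-1)$, one of them is fixed by $R_x$.

The $E$-translates of this line form a basis of $X\otimes u_x^\perp$. Hence the line is spanned by a unitary map $\Phi_x\colon X^*\to u_x^\perp$, which commutes with $R_x$ up to scalars. The factor set of $X^*$ is thus trivial on a Sylow $2$-subgroup of $R$, and the other Sylow subgroups are cyclic. So $X^*$ lifts to a linear representation of $R$.

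If $q=2$, this is a faithful representation of $S_3$ of degree $2$. If $q=4$, it is a representation of $A_5$ of degree $4$. An element of order $5$ fixes no $A_x$, so its trace has absolute value $1$ by Lemma \ref{product}. In both cases $X^*\cong Y_0$.

As $R_x$-modules, $Y_0$ and $u_x^\perp$ are each the sum of a trivial module and the nontrivial irreducible module $\Pi_xY_0$. The map $\Phi_x$ intertwines them up to a linear character. That character is trivial if $q=4$. If $q=2$, we make it trivial by twisting the lift with the sign. Schur's lemma now gives the stated form of $\Phi_x$, and conjugation by $R$ gives the same $\theta$ for all $x$.
\end{proof}

Set $\kappa=\sqrt\beta\,\theta$. We show that $\re\kappa$ and $\im\kappa$ are totally real algebraic numbers. For $x\neq y$ in $L$, a direct calculation gives
\[
\tr(\Phi_x^*\Phi_y)=q-2+\frac1{q^2}-\frac1q\Bigl(1-\beta-\frac\beta q\Bigr)+2\Bigl(1-\frac1{q^2}\Bigr)\re\kappa .
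\]
This number is real, so by unbiasedness it equals $\pm q/\sqrt d$. Hence $\re\kappa$ is totally real.

Next, $\Phi_x$ is unbiased to the lines of $A_y\otimes u_y$. So the vector
\[
\Phi_x^*u_y=\sqrt{1-\beta}\,(\delta_y+c\,\delta_x),\qquad c=\frac{1-(q+1)\overline\kappa}{q},
\]
is unbiased to the dual basis $A_y^*$ of $Y_0$. The numbers $\re c$ and $|c|^2$ are totally real, because $\re\kappa$ and $|\kappa|^2=\beta$ are.

An involution of $R_y$ has trace zero on $Y_0$ and fixes only one of the bases $A_z^*$. By Lemma \ref{product} it fixes no line of $A_y^*$. Thus the Sylow $2$-subgroup of $R_y$ is regular on $A_y^*$, and $R_x\cap R_y$ fixes a line $\phi\in A_y^*$. The $R_y$-module $Y_0$ is induced from this line and contains the fixed vector $\delta_y$. It follows that $\phi\in\langle\delta_x,\delta_y\rangle$ and $|\ip{\phi}{\delta_y}|^2=1/q$. So we may write
\[
\phi=\frac{\zeta}{\sqrt q}\,\delta_y+\sqrt{1-\frac1q}\;\frac{\Pi_y\delta_x}{\|\Pi_y\delta_x\|},\qquad|\zeta|=1.
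\]
If $J\in R$ is an involution exchanging $x$ and $y$, then $\ip{\phi}{J\phi}=\pm1/\sqrt q$. Written out, this says
\[
2(q-1)\sqrt{q+1}\,\re\zeta=\pm q^{3/2}-(q-2).
\]
Hence $(\re\zeta)^2$ is $2/3$ if $q=2$, and is $1/5$ or $5/9$ if $q=4$. So $\re\zeta$ and $\im\zeta$ are totally real, and $\im\zeta\neq0$.

Put $h=\sqrt{(q-1)(1-q^{-2})}$. The condition $q|\ip{\phi}{\delta_y+c\delta_x}|^2=\|\delta_y+c\delta_x\|^2$ becomes
\[
\Bigl|1-\frac cq+\zeta hc\Bigr|^2=1-\frac2q\re c+|c|^2 .
\]
It expresses $2h\im\zeta\im c$ as a rational polynomial in $h$, $\re\zeta$, $\re c$ and $|c|^2$. Therefore $\im c$, and with it $\im\kappa$, is totally real.

Now $\beta=(\re\kappa)^2+(\im\kappa)^2$, so every Galois conjugate of $\beta$ is nonnegative. But $q+1$ is $3$ or $5$, and by Claim \ref{beta} one conjugate is $(1-q/\sqrt{q+1})/(q+1)<0$. This contradiction proves the proposition.
\end{proof}

\subsection{Proof of Theorem B}

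By Corollary \ref{stab}, a stabilizer set gives (i) or (ii). So assume Hypothesis \ref{hyp}. We go through the socles of odd degree in Lemma \ref{known} (i). The alternating groups in their natural action and the groups $\PSL_m(q)$ are excluded by Lemma \ref{alt} and Propositions \ref{psl2} and \ref{pslm}. The Suzuki and unitary groups give (iii).

Suppose that the socle is $\PSL_2(11)$, $M_{11}$, $A_7$ or $M_{23}$. Then $d$ is $10$, $14$ or $22$, so involutions have trace zero. The point stabilizers in the socle are $A_5$, $M_{10}$, $\PSL_3(2)$ and $M_{22}$, and each has a single class of involutions. So the centralizer of such an involution is transitive on its fixed bases, which number $3$, $3$, $3$ and $7$ respectively. This contradicts Lemma \ref{fixed} (i).

Suppose that the socle is an elementary abelian $p$-group and that (iv) fails. By Lemma \ref{known} (ii), $G$ contains a transvection $g$ of $\F_r^a$, where $r^a=d+1$ and $a\geq2$. It has odd order $p$ and fixes $s=r^{a-1}$ bases. The elements of the socle that commute with $g$ permute these bases transitively, so Lemma \ref{fixed} (ii) applies. As $t\equiv d\equiv-1\pmod p$, we have $t=s-1$. The bound $t^2\leq d$ forces $a=2$. Lemma \ref{welch} now gives
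\[
\frac{2r}{r+1}\geq\frac{rp}{r+p},
\]
that is, $p\geq(p-2)r$. Hence $r=3$ and $d+1=3^2$, so (iv) holds after all. Theorem B is proved.\qed

\begin{proof}[Proof of Corollary C]
By Theorem A and Corollary \ref{stab}, a triply transitive set has even dimension, and the standard set in even dimension is triply transitive. In cases (ii) and (iii) of Theorem B, the group induced on the bases has socle $\Sz(q)$ or $\PSU_3(q)$, and it is not triply transitive. In case (iv), the stabilizer of two points $x,y$ also fixes $2y-x$. Triple transitivity would force $d=2$, where the set is standard.
\end{proof}

\subsection{Examples}

The standard sets are doubly transitive by Corollary \ref{stab}. For $q=2^{2m+1}\geq8$, the L\"uneburg spread consists of $q^2+1$ totally isotropic subspaces of a symplectic space $\F_q^4$. The subgroup $\Sz(q)\leq\Sp_4(q)$ permutes them doubly transitively \cite{luneburg}. Composing the form with the trace to $\F_2$ gives a symplectic spread, and hence a doubly transitive complete set in dimension $q^2$. So case (ii) of Theorem B occurs for every such $q$.

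Double transitivity cannot be replaced by transitivity in Theorem A. The Hering plane of order $27$ comes from a symplectic spread on which $\SL_2(13)$ acts transitively, and the resulting complete set is not standard \cite{kantor}.

\end{document}
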